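# A short proof of the Paquette–Son central limit theorem for substitutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paquette and Son proved a central limit theorem for the Birkhoff sums, along a fixed point of a primitive substitution, of an eigenfunction whose eigenvalue has modulus one. We prove it by one induction on the words $\theta^n(a)$, using only the Perron–Frobenius theorem, Taylor's formula and the continuity theorem for moment generating functions. The proof covers every eigenvalue on the unit circle, identifies the drift and the covariance, and shows that the variance vanishes exactly for coboundaries. The same argument applies to every orbit and gives convergence of all moments.

## 1. Introduction

Let $\theta$ be a primitive substitution on a finite alphabet $\mathcal A$. Let $M_{ba}$ be the number of occurrences of $b$ in $\theta(a)$, and let $\lambda>1$ be the Perron–Frobenius eigenvalue of $M$. Let $f:\mathcal A\to\mathbb C$ be a left eigenvector, $fM=\omega f$, with $|\omega|=1$. For a word $w$, put $w_{\le k}=w_1\cdots w_k$ and $S(w)=\sum_k f(w_k)$. The eigenvector equation says that
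$$S(\theta(w))=\omega\,S(w).\tag{1}$$

A word is *legal* if it occurs in some $\theta^k(a)$. A sequence $x=x_1x_2\cdots$ is legal if all its prefixes are. Examples are the right halves of points of the two-sided subshift $(X_\theta,T)$, and the *fixed points*, meaning sequences $u$ with $\theta^k(u)=u$ for some $k\ge1$. We call $f$ a *coboundary* if $f(x_1)=H(x)-H(Tx)$ for some continuous function $H$ on $X_\theta$.

Throughout, $K$ is uniformly distributed on $\{1,\dots,N\}$ and $L=\log_\lambda N$.

### Previous results

The main theorem of Paquette and Son [13, Theorems 1.2 and 3.3] states that if $u$ is a fixed point and $f$ is not a coboundary, then
$$\frac{S(u_{\le K})-\kappa L}{\sqrt L}\ \Longrightarrow\ Z\qquad(N\to\infty).$$
Here $\kappa$ is an explicit drift, equal to $0$ unless $\omega=1$, and $Z$ is an explicit nonzero centred Gaussian. They also characterize coboundaries [13, Proposition 3.1] and extend the limit theorem to all orbits, with a centring that depends on the orbit [13, Theorem 3.4].

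Theirs is the only proof of the full theorem that I know of. It codes positions by paths and compares the resulting measure, through couplings, with a stationary Markov measure. It then applies the martingale central limit theorem. Positivity of the variance requires a further argument with the time-reversed chain.

The theorem is an analogue of Beck's theorem for quadratic rotations [1]; see [7] for the general subject. Related results have been proved by two other methods:

- **Central limit theorems for inhomogeneous Markov chains.** These are used by Bressaud, Bufetov and Hubert [3] for substitutions with a random starting point, and by Bromberg and Ulcigrai [4] for rotations.
- **Perturbation of a dominant eigenvalue.** This is standard for digital sums; see [10], and [8] for earlier Gaussian laws for such sums. In our setting the perturbed matrix at level $n$ depends on $\omega^n$. The method therefore reduces to powers of a single matrix only when $\omega$ is a root of unity.

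### What is new

The contribution is a direct proof. The distribution of the partial sums along $\theta^{n+1}(a)$ is a mixture of translates of the distributions along the words $\theta^n(b)$. Mixing does not enlarge an error in the logarithm of the moment generating function. Suitable Gaussians satisfy the same recursion up to a cubic error and a summable one. Adding up these errors proves the theorem for the words $\theta^n(a)$. Any other word is then cut into such blocks, all of one level.

The proof uses no measure on paths, no coupling, no eigenvalue perturbation and no earlier central limit theorem. The variance is a finite sum of squares, from which the coboundary criterion follows in a few lines.

We also obtain two conclusions not stated in [13]. All moments converge, and on every orbit one may centre at the mean. The separate results of [13] on $|\omega|\ne1$ and on the iterated logarithm law for the centring are not treated here.

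The individual devices are classical. Recursion (7) below is a real-exponent form of the recursion behind matrix Riesz products [5]. The correction $h$ is the Poisson-equation device of Gordin and Lifšic [9]. Adding one-step Taylor errors through contractions is the idea of Lindeberg [12] and Trotter [14].

### The two facts we quote

Identify $\mathbb C$ with $\mathbb R^2$, with inner product $t\cdot z=\operatorname{Re}(\bar tz)$.

**Perron–Frobenius theorem.** There are positive vectors $\ell,\rho$ with $\ell M=\lambda\ell$, $M\rho=\lambda\rho$ and $\sum_a\ell(a)\rho(a)=1$, and a number $\gamma\in(0,1)$, such that
$$\lambda^{-n}(M^n)_{ba}=\rho(b)\ell(a)+O(\gamma^n).$$

**Continuity theorem** ([6], with the Cramér–Wold device). If random vectors in $\mathbb R^2$ satisfy $\mathbb Ee^{t\cdot Y_N}\to\mathbb Ee^{t\cdot Z}<\infty$ for every $t$, then $Y_N\Rightarrow Z$. All moments then converge as well, since bounded exponential moments give uniform integrability.

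Implied constants depend only on $\theta$ and $f$ unless stated otherwise, and $\|\cdot\|$ is the maximum norm.

## 2. The constants and the theorem

Write $\theta(a)=a_1a_2\cdots a_{|\theta(a)|}$. For $1\le j\le|\theta(a)|$, put
$$s_{aj}=S(a_1\cdots a_{j-1}),\qquad p^{(n)}_{aj}=\frac{|\theta^n(a_j)|}{|\theta^{n+1}(a)|},\qquad p_{aj}=\frac{\ell(a_j)}{\lambda\,\ell(a)}.$$
Both sets of weights are positive and sum to $1$ over $j$. Let $\pi(a)=\ell(a)\rho(a)$. For a function $\varphi$ of letters and a function $\psi$ of pairs $(a,j)$, define
$$(P\varphi)(a)=\sum_jp_{aj}\varphi(a_j),\qquad \pi(\varphi)=\sum_a\pi(a)\varphi(a),\qquad \langle\psi\rangle=\sum_{a,j}\pi(a)p_{aj}\psi_{aj}.$$
The $(a,b)$ entry of $P^n$ is $\lambda^{-n}(M^n)_{ba}\,\ell(b)/\ell(a)$, and $|\theta^n(a)|=\sum_b(M^n)_{ba}$. So the Perron–Frobenius theorem gives
$$P^n\varphi=\pi(\varphi)+O(\gamma^n\|\varphi\|),\qquad |\theta^n(a)|\asymp\lambda^n,\qquad p^{(n)}_{aj}=p_{aj}+O(\gamma^n).\tag{2}$$

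We now centre the numbers $s_{aj}$. Let
$$\mu=\langle s\rangle,\qquad \beta(a)=\sum_jp_{aj}(s_{aj}-\mu),\qquad h=\sum_{k\ge1}\omega^{-k}P^{k-1}\beta.\tag{3}$$
Since $\pi(\beta)=0$, the series converges by (2), and $\omega h-Ph=\beta$. Hence the numbers
$$d_{aj}=s_{aj}-\mu+h(a_j)-\omega h(a)\tag{4}$$
satisfy
$$\sum_jp_{aj}d_{aj}=0\quad\text{for every }a.\tag{5}$$

Finally, define
$$\sigma^2=\langle|d|^2\rangle,\qquad
\kappa=\begin{cases}\mu,&\omega=1,\\0,&\omega\ne1,\end{cases}\qquad
Q(t)=\begin{cases}\langle(t\cdot d)^2\rangle,&\omega=\pm1,\\ \tfrac12\sigma^2|t|^2,&\omega\notin\mathbb R.\end{cases}$$
Let $Z$ be the centred Gaussian in $\mathbb C$ with $\mathbb Ee^{t\cdot Z}=e^{Q(t)/2}$. In all cases $\mathbb E|Z|^2=\sigma^2$. If $f$ and $\omega$ are real, then $Z$ is real. If $\omega\notin\mathbb R$, the real and imaginary parts of $Z$ are independent and have equal variance. Section 4 matches $\mu$ and $\sigma^2$ with the formulas of [13].

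**Theorem.**

**(a)** For every fixed point $u$, as $N\to\infty$,
$$\frac{S(u_{\le K})-\kappa L}{\sqrt L}\Longrightarrow Z,$$
and all moments converge.

**(b)** For every legal sequence $x$, as $N\to\infty$,
$$\frac{S(x_{\le K})-\mathbb ES(x_{\le K})}{\sqrt L}\Longrightarrow Z,$$
and all moments converge.

**(c)** The following are equivalent:

- (i) $\sigma=0$.
- (ii) $f(b)=h(b)-h(c)$ for every legal two-letter word $bc$.
- (iii) $f$ is a coboundary.
- (iv) The sums $S(x_{\le k})$, $k\ge1$, are bounded for some legal sequence $x$.

Parts (a) and (c) together contain the Paquette–Son theorem.

## 3. Proof

### Step 1. The words $\theta^n(a)$

Fix $\xi\in\mathbb C$ with $|\xi|\le1$, and define
$$\Lambda_n(a)=\log\Bigl(\frac1{|w|}\sum_{k=1}^{|w|}e^{\xi\cdot S(w_{\le k})}\Bigr),\qquad\text{where } w=\theta^n(a).$$

**Lemma.** Uniformly in $n\ge0$, $a\in\mathcal A$ and $|\xi|\le1$,
$$\Lambda_n(a)=n\bigl(\xi\cdot\kappa+\tfrac12Q(\xi)\bigr)+O\bigl(|\xi|+n|\xi|^3\bigr).\tag{6}$$

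*Proof.* We have $\theta^{n+1}(a)=\theta^n(a_1)\theta^n(a_2)\cdots$. By (1), the sum of $f$ before the $j$th block is $\omega^ns_{aj}$. Therefore
$$\Lambda_{n+1}=F_n\Lambda_n,\qquad (F_n\varphi)(a):=\log\sum_jp^{(n)}_{aj}\exp\bigl(\xi\cdot(\omega^ns_{aj})+\varphi(a_j)\bigr).\tag{7}$$
On real functions, $F_n$ preserves order and commutes with adding constants. Hence $\|F_n\varphi-F_n\varphi'\|\le\|\varphi-\varphi'\|$.

We compare $\Lambda_n$ with the Gaussian expression $\Gamma_n=\xi\cdot m_n+\frac12v_n$. The means are
$$m_n(a)=\omega^nh(a)+\mu\sum_{k=0}^{n-1}\omega^k=n\kappa+O(1).\tag{8}$$
By (4), they satisfy
$$\omega^ns_{aj}+m_n(a_j)=m_{n+1}(a)+\omega^nd_{aj}.\tag{9}$$
The variances are defined by
$$v_0=0,\qquad v_{n+1}=Pv_n+q_n,\qquad q_n(a)=\sum_jp_{aj}\bigl(\xi\cdot(\omega^nd_{aj})\bigr)^2.\tag{10}$$

If $\omega=\pm1$, then $\pi(q_k)=Q(\xi)$. Otherwise $\pi(q_k)=Q(\xi)+\frac12\operatorname{Re}\bigl(\omega^{2k}\bar\xi^{\,2}\langle d^2\rangle\bigr)$, and the powers $\omega^{2k}$ have bounded partial sums. In both cases (2) gives
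$$v_n=\sum_{k=0}^{n-1}P^{n-1-k}q_k=\sum_{k=0}^{n-1}\pi(q_k)+O(|\xi|^2)=nQ(\xi)+O(|\xi|^2).\tag{11}$$

Next we show that $\Gamma_n$ nearly satisfies (7). By (9),
$$(F_n\Gamma_n-\Gamma_{n+1})(a)=\log\sum_jp^{(n)}_{aj}e^{y_j+z_j},$$
where
$$y_j=\xi\cdot(\omega^nd_{aj})=O(|\xi|),\qquad z_j=\tfrac12\bigl(v_n(a_j)-v_{n+1}(a)\bigr)=O(|\xi|^2).$$
The bound on $z_j$ comes from (11). Taylor's formula gives
$$e^{y_j+z_j}=1+y_j+\bigl(\tfrac12y_j^2+z_j\bigr)+O(|\xi|^3).$$
With the weights $p_{aj}$, the average of $y_j$ is zero by (5), and the average of $\frac12y_j^2+z_j$ is zero by (10). With the weights $p^{(n)}_{aj}$, both averages are therefore $O(\gamma^n|\xi|)$, by (2). The argument of the logarithm is bounded away from zero because the exponents $y_j+z_j$ are bounded. Thus
$$\|F_n\Gamma_n-\Gamma_{n+1}\|=O\bigl(\gamma^n|\xi|+|\xi|^3\bigr).$$

Since $F_n$ does not increase distances,
$$\|\Lambda_{n+1}-\Gamma_{n+1}\|\le\|\Lambda_n-\Gamma_n\|+O\bigl(\gamma^n|\xi|+|\xi|^3\bigr).$$
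At the start, $\Lambda_0-\Gamma_0=\xi\cdot(f-h)=O(|\xi|)$. Summing gives $\|\Lambda_n-\Gamma_n\|=O(|\xi|+n|\xi|^3)$. Together with (8) and (11), this proves (6). ∎

### Step 2. Proof of (a) and (b)

Let $x$ be a legal sequence and let $N$ be large. Put $\varepsilon=L^{-1/4}$ and $n=\lfloor\log_\lambda(\varepsilon N)\rfloor$. Then $L-n=O(\log L)$, and every block $\theta^n(b)$ has length $\asymp\varepsilon N$.

By primitivity, $x_{\le N}$ occurs in some $\theta^k(a)$ with $k\ge n$. If $x$ is a fixed point, we choose this occurrence to be a prefix. The word $\theta^k(a)$ is a concatenation of blocks $\theta^n(b)$. Keeping only those that meet the occurrence gives a word
$$W=\theta^n(b_1)\cdots\theta^n(b_J)=r\,x_{\le N}\,r'.$$
The blocks numbered $2,\dots,J-1$ lie inside $x_{\le N}$, so $J=O(1/\varepsilon)$. For a fixed point, $r$ is empty. Set
$$Y_N=\frac{S(r)+S(x_{\le K})-\kappa L}{\sqrt L}.$$

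Fix $t\in\mathbb C$, put $\xi=t/\sqrt L$, and allow implied constants to depend on $t$. By (1) and the Lemma, the sum of $\exp\bigl(\xi\cdot(S(W_{\le k})-\kappa L)\bigr)$ over the positions $k$ of the $i$th block is
$$|\theta^n(b_i)|\exp\Bigl(\xi\cdot\bigl(\omega^nS(b_1\cdots b_{i-1})-\kappa L\bigr)+\Lambda_n(b_i)\Bigr)=|\theta^n(b_i)|\,e^{Q(t)/2+O(\varepsilon)}.$$
Here we used that $J|\xi|$, $(L-n)|\xi|$ and $|\xi|+n|\xi|^3$ are all $O(\varepsilon)$.

The same sum over the positions of $x_{\le N}$ equals $N\,\mathbb Ee^{t\cdot Y_N}$. All terms are positive, so it lies between the sum over blocks $2,\dots,J-1$ and the sum over blocks $1,\dots,J$. Each of these two families has total length $N(1+O(\varepsilon))$. Hence, uniformly in $x$,
$$\mathbb Ee^{t\cdot Y_N}=\exp\bigl(\tfrac12Q(t)+O(L^{-1/4})\bigr).$$

By the continuity theorem, $Y_N\Rightarrow Z$ with all moments. For a fixed point $S(r)=0$, and this is (a). In general $\mathbb EY_N\to0$, so $Y_N-\mathbb EY_N$ also converges to $Z$ with all moments. This is (b). ∎

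### Step 3. Proof of (c)

Suppose $\sigma=0$. All the weights $\pi(a)p_{aj}$ are positive, so every $d_{aj}$ vanishes. We claim that
$$S(w_{\le k-1})+h(w_k)=m_n(a)\qquad\text{for }w=\theta^n(a),\ 1\le k\le|w|.$$
For $n=0$ this reads $h(a)=m_0(a)$. Assume it for $n$. At any position in the $j$th block of $\theta^{n+1}(a)$, the left side is then $\omega^ns_{aj}+m_n(a_j)$. By (9) this equals $m_{n+1}(a)$, which proves the claim. Comparing positions $k$ and $k+1$ gives $f(w_k)=h(w_k)-h(w_{k+1})$. Thus (i) implies (ii).

Condition (ii) gives (iii), with $H(x)=h(x_1)$. Condition (iii) gives (iv), because the sums telescope and $H$ is bounded. Under (iv), the variables in (b) tend to $0$ uniformly, so $Z=0$ and (i) holds. ∎

This completes the proof of the theorem.

## 4. Agreement with the formulas of Paquette and Son

This section only translates notation. It is not used in the proof.

**Drift.** The measure $\mathfrak m$ of [13] gives the pair $(a,j)$ the mass $\lambda^{-1}\ell(a_j)\rho(a)=\pi(a)p_{aj}$. Their drift $\int f\,d\mathfrak n$ is defined as $\sum_{a,j}\mathfrak m(a,j)s_{aj}$, which is $\mu$.

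**Variance.** Let $X_1,X_2,\dots$ be the stationary Markov chain on pairs used in [13]. It has marginal $\mathfrak m$, and its time reversal moves from $(a,j)$ to $(b,i)$, where $b=a_j$, with probability $p_{bi}$. Put $g=s-\mu$. Then
$$\mathbb E\bigl[g(X_1)\mid X_{k+1}=(a,j)\bigr]=(P^{k-1}\beta)(a_j)\qquad(k\ge1).$$
Write (4) as $d_{aj}+\omega h(a)=g_{aj}+h(a_j)$, take squared moduli, and apply $\langle\cdot\rangle$. The cross term on the left vanishes by (5). The two terms in $|h|^2$ cancel because $\pi(P\varphi)=\pi(\varphi)$. Inserting the series (3) for $h$ in the remaining cross term gives
$$\sigma^2=\mathbb E|g(X_1)|^2+2\sum_{k\ge1}\operatorname{Re}\Bigl(\bar\omega^{\,k}\,\mathbb E\bigl[g(X_1)\overline{g(X_{k+1})}\bigr]\Bigr).$$
This is the variance series derived in operator form in the appendix of [13]. The statement in their arXiv version prints $\omega$ in place of $\bar\omega$, a misprint that matters only for nonreal $\omega$.

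**Coboundaries.** The criterion in [13, Proposition 3.1(iii)] asks for a function $\tilde h$ with
$$s_{aj}=\mu+\tilde h(a)-\omega^{-1}\tilde h(a_j)\quad\text{for all }(a,j).$$
If $\sigma=0$, then $\tilde h=\omega h$ works. Conversely, given such a function, the induction in Step 3 with $\omega^{-1}\tilde h$ in place of $h$ shows that $f$ is a coboundary. Condition (ii) of our theorem is the additive form of Host's notion of coboundary [11]; see [2] for its role in bounded discrepancy.

**Example.** Take $\theta(a)=aab$, $\theta(b)=bba$ and $f=(1,-1)$. Then $\lambda=3$, $\omega=1$, $\mu=0$ and $h=\frac32f$. The two rows of $d$ are $(0,1,-1)$ and $(0,-1,1)$. Hence $S(u_{\le K})/\sqrt{\log_3N}$ converges to a centred normal law of variance $2/3$.
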